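\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\off}{\mathrm{off}}
\newcommand{\trim}{\mathcal{T}}

\title{\textbf{Separating Endogenous from Contextual Peer Effects without Network Data}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tests for peer effects that leave the network unspecified cannot tell whether individuals respond to their peers' outcomes or to their peers' characteristics. This paper constructs tests that can, and determines how long a panel they need. The model has $n$ individuals, $T$ periods, dyad-specific coefficients for both channels, interactive fixed effects, and independent heteroskedastic shocks to outcomes and covariates. With unrestricted contextual effects, the smallest detectable matrix of endogenous effects has Frobenius norm of order $1+n/T$. If an outcome depends on the covariates of at most $s$ individuals on average, endogenous effects of nonvanishing strength per person can be detected consistently if and only if
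\[
T\big/\{s\log(1+\sqrt n/s)\}\to\infty .
\]
The required length thus rises from $\log n$ under bounded degree to $\sqrt n$ with no sparsity at all.
\end{abstract}

\section{Introduction}

Whether a policy has a social multiplier depends on the channel through which peers matter. \emph{Endogenous} effects, which run through peers' outcomes, feed back and amplify an intervention. \emph{Contextual} effects, which run through peers' characteristics, do not. Telling them apart is the reflection problem of \citet{Manski}, and its standard solutions require data on who is linked to whom \citep{BDF}.

Several papers study identification without such data \citep[e.g.,][]{Blume}. \citet{LQT} use many small networks. \citet{DRS} use a long panel and assume that both channels operate through one interaction matrix with homogeneous coefficients.

A more recent literature leaves every dyad's coefficient free and asks only whether peer effects exist. \citet{JL} develop an Anderson--Rubin (AR) test for panels with more periods $T$ than individuals $n$. \citet{CLG} remove the restriction $n<T$ and allow heteroskedasticity together with two-way fixed effects. \citet{BJ} treat fixed $T$. The null hypothesis of each test excludes both channels, so a rejection says nothing about a multiplier. \citet[Remark 3]{JL} show that conditional means cannot separate the channels in the dyad-specific model. They leave separate testing open, even under exclusion restrictions.

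We test for endogenous effects in that model with contextual effects present under the null, using no information on links and no exclusion restriction. Our main result, Theorem \ref{main}, gives matching upper and lower bounds. With unrestricted contextual effects, the minimax separation for the endogenous matrix is of order $1+n/T$ in Frobenius norm. If the reduced form has average degree at most $s$, then endogenous effects of nonvanishing strength per person can be detected consistently if and only if $T/T^*\to\infty$, where
\begin{equation}\label{Tstar}
T^*=T^*(n,s)=s\log\left(1+\sqrt n/s\right).
\end{equation}
Since $T^*\le\sqrt n$, the channel can be established from a panel much shorter than the one on which the AR test is first defined. In the unrestricted case this happens long before the contextual effects can be estimated.

The results rest on two substantive assumptions. Apart from a fixed number of latent factors, the errors must be independent across individuals and periods, and so must the covariates. \citet{JL} make the first assumption, with additive fixed effects in place of factors, but not the second. The second holds under independent random assignment, and a stronger form of it is the baseline assumption of \citet{CLG}.

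The idea that covariances reveal endogenous effects is not ours. It appears, with known groups or links, in \citet{GSS}, \citet{Graham}, \citet{Rose} and \citet{Zeng}, and \citet{BJB} use the error covariance to recover symmetric spatial weights. The difficulty here is that the relevant covariance is conditional on the covariates of all $n$ individuals, while $T$ may be far below $n$. This connects our work to noise variance estimation in high-dimensional regression \citep{Dicker,TRB}. The estimators of \citet{TRB} need fewer outcomes than observations for relative consistency in Frobenius norm. We instead estimate one functional of the covariance, by cycle statistics of the kind used by \citet{CZZ} and \citet{KV}. The expression \eqref{Tstar} is familiar from signal detection in a single sparse regression \citep{ITV,CCCTW}. Our lower bound shows that pooling $n$ equations does not reduce it. The proof hides pairs of individuals among pure-noise individuals, a device related to the broken sample problem \citep{BH} and to the privacy blanket of \citet{BBGN}.

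Section \ref{dense} presents the model and the test. Section \ref{sparse} adapts the test to sparse networks. Section \ref{length} gives the lower bound and the main theorem, and Section \ref{con} concludes. Proofs are in the Appendix.

We write $\|M\|$, $\|M\|_F$, $\|M\|_*$ and $\|M\|_1$ for the operator, Frobenius, nuclear and entrywise $\ell_1$ norms, and $\langle M,N\rangle=\tr(M'N)$. The matrix $\off(M)$ is $M$ with its diagonal set to zero. The constants $c,C$ depend only on the fixed numbers $L,r,\kappa$ below, and all $O_p$ and $o_p$ statements are uniform over the models that satisfy the stated assumptions.

\section{Test for Endogenous Peer Effects}\label{dense}

For $i=1,\dots,n$ and $t=1,\dots,T$, we observe an outcome $y_{it}$ and covariates $x_{it}\in\mathbb R^L$ generated by
\begin{equation}\label{model}
y_{it}=\sum_{j\ne i}\alpha_{ij}y_{jt}+\sum_{j=1}^n x_{jt}'\gamma_{ij}+c_{it}+\epsilon_{it},
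\qquad x_{it}=d_{it}+z_{it}.
\end{equation}
The $\alpha_{ij}$ are endogenous effects, the $\gamma_{ij}$ with $j\neq i$ are contextual effects, and the $\gamma_{ii}$ are own effects. The unobserved $c_{it}$ and $d_{it}$ contain fixed effects and common shocks. Stacking over individuals gives $y_t=Ay_t+\Gamma x_t+c_t+\epsilon_t$, where $A=[\alpha_{ij}]$ has zero diagonal and $\Gamma$ is $n\times nL$. We test
\[
H_0:A=0,\qquad\text{with $\Gamma$ unknown.}
\]
Fix an integer $r\ge1$ and a number $\kappa\ge3$.

\begin{description}
\item[Assumption 1] The vectors $(z_{it}',\epsilon_{it})'$ are independent across $i$ and $t$ and have mean zero, with $\E(z_{it}\epsilon_{it})=0$. Their covariance matrices have eigenvalues in $[1/\kappa,\kappa]$, and each coordinate has eighth moment at most $\kappa^8$.

\item[Assumption 2] The matrix with columns $(c_t',d_t')'$, $t=1,\dots,T$, is nonrandom and has rank at most $r$.

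\item[Assumption 3] $\|\Gamma\|\le\kappa$, and either (i) $\alpha_{ij}\alpha_{ji}\ge0$ for all $i,j$ and $\|A\|\le1-1/\kappa$, or (ii) $\alpha_{ij}\ge0$ for all $i,j$, $A$ has spectral radius below one, and $\|(I-A)^{-1}\|\le\kappa$.
\end{description}

Assumption 1 lets the variances change with $i$ and $t$, and lets that of $\epsilon_{it}$ depend on $z_{it}$. Assumption 2 covers two-way fixed effects and factors of any strength. Random factors that are independent of the shocks are covered by conditioning. Assumption 3 requires stability and rules out pairs whose mutual influences have opposite signs. The matrices $A$ and $\Gamma$ may come from unrelated networks.

Let $S=(I-A)^{-1}$ and $\Pi=S\Gamma$, so that $\|S\|\le\kappa$ and $y_t=\Pi x_t+Sc_t+S\epsilon_t$. Let $\Omega$ and $\Sigma$ be the time averages of $\Var(z_t)$ and $\Var(\epsilon_t)$, and define
\[
V=S\Sigma S',\qquad \theta=\|\off(V)\|_F .
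\]
Only endogenous effects pass one individual's error on to another, and $\theta$ measures their size.

\begin{proposition}\label{ident}
Under Assumptions 1 and 3, $\|A\|_F/(16\kappa^2)\le\theta\le2\kappa^3\|A\|_F$.
\end{proposition}

\begin{remark}[The sign condition]
Some such condition is needed. If $n=2$, $\Sigma=I$ and $\alpha_{12}=-\alpha_{21}$, then $V$ is diagonal, and with Gaussian shocks the model is observationally equivalent to one with $A=0$. $\blacksquare$
\end{remark}

When $T\le nL$, a regression of $y_t$ on $x_t$ generally leaves no residuals from which to estimate $V$. We use the identity $V=B-G\Omega^{-1}G'$, where $B=\Pi\Omega\Pi'+V$ and $G=\Pi\Omega$ are covariance matrices of the data net of factors. Then $\theta^2$ is a polynomial of degree four in $(B,G)$, and we estimate the matrices in each product from separate periods.

Let $T\ge5$, and set
\[
m=\min\{\lfloor T/5\rfloor,n\},\qquad h=n/m ,
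\]
so that $h\geq 1$ is of order $1+n/T$. Draw five disjoint blocks of $m$ periods uniformly at random. For $k=0,\dots,4$, let $Y_k$ and $X_k$ have as columns the $y_t$ and $x_t$ in block $k$. Let $\trim(M)$ be $M$ with its $2r$ largest singular values set to zero. This trimming controls the factors without estimating them.

Block 0 is used to estimate $\Omega$. Take the $n$ diagonal $L\times L$ blocks of $\trim(X_0)\trim(X_0)'/m$, truncate their eigenvalues to $[1/\kappa,\kappa]$, and let $W$ be the inverse of the resulting block-diagonal matrix. For distinct $k,l\in\{1,\dots,4\}$, define the $m\times m$ matrices
\[
F_{kl}=\trim(Y_k'Y_l/m),\qquad E_{kl}=\trim(X_k'WX_l/m).
\]
For $b\in\{0,1\}$ and $k\in\{1,3\}$, let $\widehat u_k$ be the diagonal of
\[
\trim(Y_k)\{\trim(Y_k)'-bE_{k,k+1}\trim(Y_{k+1})'\}/m
\]
with entries truncated to $[-K,K]$, where $K=10\kappa^9$. Put
\begin{equation}\label{Q}
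Q_b=\big\langle F_{13},\,F_{13}-b\,(E_{12}F_{23}+F_{14}E_{43}-E_{12}F_{24}E_{43})\big\rangle-\widehat u_1'\widehat u_3 .
\end{equation}
The terms multiplied by $b$ remove the covariance that is due to covariates. The version $b=0$ is used in Section \ref{sparse}. Our test statistic is $\widehat\theta=\max(Q_1,0)^{1/2}$.

\begin{proposition}\label{upper}
Under Assumptions 1--3, $\widehat\theta=\theta+O_p(1+n/T)$.
\end{proposition}

We reject $H_0$ when $\widehat\theta$ exceeds a large multiple of $h$. By Propositions \ref{ident} and \ref{upper}, both error probabilities are then small once $\|A\|_F$ exceeds a larger multiple of $h$.

\begin{remark}[Avoiding knowledge of $\kappa$ in the critical value]
One can take $K=\log n$ and reject when $\widehat\theta>h\log n$. By Lemma \ref{core}, as $n\to\infty$ the size tends to zero, and the power tends to one if $\|A\|_F/(h\log n)\to\infty$. $\blacksquare$
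\end{remark}

\section{Tests in the Presence of Sparsity}\label{sparse}

If a fixed share of individuals have a peer with an effect of fixed size, $\|A\|_F$ is of order $\sqrt n$, and Proposition \ref{upper} gives consistency when $T/\sqrt n\to\infty$. Sparsity allows shorter panels. For these we need lighter tails.

\begin{description}
\item[Assumption 1'] Assumption 1 holds, and each coordinate $w$ of $(z_{it}',\epsilon_{it})'$ satisfies $\E\exp(w^2/\kappa^2)\le2$.
\end{description}

Let $\Pi_{ij}$ be the $1\times L$ block of $\Pi$ that gives the total effect of $x_{jt}$ on $y_{it}$. For an integer $1\le s\le n$, let $\mathcal P_s$ be the class of models that satisfy Assumptions 1', 2 and 3 and have at most $ns$ nonzero blocks $\Pi_{ij}$. Write $\widetilde G_k=\trim(Y_k)\trim(X_k)'/m$.

Our first modification estimates $\Pi$. With $\lambda=C_1\sqrt{(\log n)/m}$, set
\[
G^\dagger=\mathop{\arg\min}_{\|M\|\le\kappa^3}\ \tfrac12\|\widetilde G_0-M\|_F^2+\lambda\|M\|_1,
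\qquad \widetilde\Pi=G^\dagger W .
\]
Replace $Y_k$ by $Y_k-\widetilde\Pi X_k$ for $k\ge1$, and compute from these residuals
\[
\widetilde\theta=\max(Q_0,0)^{1/2},\qquad
\widetilde\mu=\max(\langle F_{13},E_{13}\rangle,0)^{1/2}.
\]
The statistic $\widetilde\mu$ measures how much of $\Pi$ the first step has missed.

When $s$ is just below $\sqrt n$, a panel can be long enough for testing and still too short for that first step. Our second modification only screens the potential peers. Let $\ell=\lceil s^4/n\rceil$, and let $\mathcal S$ be the zero-one matrix that marks the $\ell$ entries of largest absolute value in each row of $\widetilde G_0$. Let $H_0=\mathcal S\circ\widetilde G_4$ be the entrywise product, and obtain $H$ by setting to zero the singular values of this matrix that exceed $s$. Define $\check\theta$ in the same way as $\widehat\theta$, from the original outcomes, but with $F_{24}E_{43}$ in \eqref{Q} replaced by $\trim(Y_2'HWX_3/m)$ and with $K=\max(10\kappa^9,n^{1/10})$.

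\begin{proposition}\label{sparseprop}
Suppose Assumptions 1', 2 and 3 hold.
\begin{enumerate}
\item[(i)] If $C_1$ is a large enough constant and $m\ge\log n$, then
\[
|\widetilde\theta-\theta|\le2\kappa^7\widetilde\mu+O_p(\sqrt h),\qquad
\widetilde\mu=O_p(\sqrt{J+h}),
\]
where $J=\sum_{i,j}\min(\lambda^2,\lambda\|\Pi_{ij}\|)$.
\item[(ii)] If $n\to\infty$, $n^{0.48}\le s\le\sqrt n$ and $T/T^*(n,s)\to\infty$, then $\check\theta=\theta+o_p(\sqrt n)$ on $\mathcal P_s$.
\end{enumerate}
\end{proposition}

\begin{remark}[Validity without sparsity]
Part (i) assumes no sparsity. The test that rejects when $\widetilde\theta-2\kappa^7\widetilde\mu$ exceeds a large multiple of $\sqrt h$ therefore controls size for dense contextual effects as well. Sparsity affects only its power, through $J$. $\blacksquare$
\end{remark}

\section{The Required Panel Length}\label{length}

For a class of models $\mathcal Q$, define the minimax testing risk
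\[
\mathcal R(a;\mathcal Q)=\inf_\psi\Big\{\sup_{P\in\mathcal Q:\,A=0}\E_P\psi+\sup_{P\in\mathcal Q:\,\|A\|_F\ge a}\E_P(1-\psi)\Big\}.
\]
The infimum is over all tests, including randomized ones, and a supremum over an empty set is zero. Let $\mathcal P$ be the class of all models that satisfy Assumptions 1--3.

\begin{proposition}\label{lower}
Let $n\ge16$, $1\le s\le n$ and $0<\rho\le1/8$. Then
\[
\mathcal R(\rho\sqrt n/6;\mathcal P_s)\ge1-\frac{48\rho T}{T^*(n,s)}-e^{-n/128}.
\]
Moreover, $\mathcal R(1/6;\mathcal P_s)=1$ for every $T$.
\end{proposition}

The first bound uses Gaussian shocks and no fixed effects. Under the alternative, a fixed share of individuals form hidden pairs with $\alpha_{ij}=\alpha_{ji}=\rho$. The two members of a pair have opposite contextual effects, chosen so that their outcomes are unconditionally uncorrelated. The second statement holds because a single linked pair can be mimicked by a latent factor.

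\begin{theorem}\label{main}
\begin{enumerate}
\item[(i)] For every $\tau\in(0,1)$ there are positive $c_\tau$, $C_\tau$ and $n_\tau$, depending only on $\tau,L,r,\kappa$, such that for all $n\ge n_\tau$ and $T\ge5$,
\[
\mathcal R\big(C_\tau(1+n/T);\mathcal P\big)\le\tau,\qquad
\mathcal R\big(c_\tau\min\{1+n/T,\sqrt n\};\mathcal P\big)\ge1-\tau .
\]
\item[(ii)] Let $n\to\infty$, with $T$ and $1\le s\le n$ depending on $n$ in any way. Then $\mathcal R(\varepsilon\sqrt n;\mathcal P_s)\to0$ for every fixed $\varepsilon>0$ if and only if
\[
\frac{T}{s\log(1+\sqrt n/s)}\to\infty .
\]
\end{enumerate}
\end{theorem}

The cap $\sqrt n$ in part (i) only reflects the bound $\|A\|_F\le C\sqrt n$, which follows from Proposition \ref{ident}.

\begin{remark}[SAR models]
Spatial autoregressive models usually bound absolute row sums, and their reduced forms need not be exactly sparse. Consider the models in $\mathcal P_n$ with $\sum_j\|\Pi_{ij}\|\le\kappa$ for all $i$. Then $J\le\kappa n\lambda$, so Proposition \ref{sparseprop}(i) gives consistency against $\|A\|_F\ge\varepsilon\sqrt n$ whenever $T/\log n\to\infty$. The models that prove Proposition \ref{lower} for $s=1$ belong to this class. Its threshold is therefore exactly $\log n$. $\blacksquare$
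\end{remark}

\begin{remark}[The cost of contextual effects]
If contextual effects are known to be absent, then $B=S(\Sigma+\Gamma\Omega\Gamma')S'$ with a diagonal middle matrix. The proof of Proposition \ref{ident} then shows that $\|\off(B)\|_F$ is of order $\|A\|_F$. By Lemma \ref{core}, $Q_0$ detects $\|A\|_F$ of order $(1+n/T)^{1/2}$. Allowing unknown contextual effects squares this rate. $\blacksquare$
\end{remark}

\section{Conclusion}\label{con}

When shocks are independent apart from latent factors, endogenous peer effects can be distinguished from dyad-specific contextual effects without network data. The number of periods this takes is governed by $s\log(1+\sqrt n/s)$, which never exceeds $\sqrt n$.

Some questions remain. Our critical values are conservative, since we do not derive a limiting null distribution. For $s$ well below $\sqrt n$ we determine the required panel length, but not the exact rate against shrinking alternatives. We also do not treat the reverse problem of testing for contextual effects with $A$ unrestricted. Finally, error correlation that is not captured by the factors would be attributed to endogenous effects, so a rejection is only as credible as Assumption 1.

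\appendix
\numberwithin{equation}{section}

\section{Proofs}

\begin{proof}[\textbf{Proof of Proposition \ref{ident}}]
Since $S-I=SA$, we have $V-\Sigma=SA\Sigma S'+\Sigma A'S'$. As $\Sigma$ is diagonal, $\theta\le(\kappa^3+\kappa^2)\|A\|_F$.

Under Assumption 3(ii), $S\ge I+A$ entrywise. Hence $V_{ij}\ge\alpha_{ij}/\kappa$ for $i\ne j$, which gives the lower bound.

Under Assumption 3(i), write $V=D+R$ with $R=\off(V)$. Since $\|I-A\|\le2$, the diagonal entries of $D$ are at least $1/(4\kappa)$. Take the inner product of $\Sigma=(I-A)(D+R)(I-A)'$ with $AD$, which has zero diagonal:
\[
\|AD\|_F^2+\langle AD,DA'\rangle=\langle AD,ADA'\rangle+\langle AD,(I-A)R(I-A)'\rangle .
\]
Here $\langle AD,DA'\rangle=\sum_{i,j}\alpha_{ij}\alpha_{ji}D_{ii}D_{jj}\ge0$, and the right side is at most $\|A\|\|AD\|_F^2+4\theta\|AD\|_F$. Thus $4\theta\ge\|AD\|_F/\kappa\ge\|A\|_F/(4\kappa^2)$.
\end{proof}

The upper bounds compare each statistic with a version that is free of factors. Let $Y_k^\circ$ and $X_k^\circ$ have columns $\Pi z_t+S\epsilon_t$ and $z_t$. By Assumption 2, $Y_k-Y_k^\circ$ and $X_k-X_k^\circ$ have rank at most $r$. Let $\Omega^{(k)}$ and $\Sigma^{(k)}$ be the averages of $\Var(z_t)$ and $\Var(\epsilon_t)$ over block $k$, and set
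\begin{align*}
F_{kl}^\circ&=Y_k^{\circ\prime}Y_l^\circ/m,&
\widehat B_k&=Y_k^\circ Y_k^{\circ\prime}/m,&
B_k&=\Pi\Omega^{(k)}\Pi'+S\Sigma^{(k)}S',\\
E_{kl}^\circ&=X_k^{\circ\prime}WX_l^\circ/m,&
\widehat G_k&=Y_k^\circ X_k^{\circ\prime}/m,&
G_k&=\Pi\Omega^{(k)} .
\end{align*}
Write $N_k=\widehat G_k-G_k$ and $R_k=\widetilde G_k-\widehat G_k$. Let $\mathcal F_0$ be generated by the choice of blocks and the shocks in block 0. Moments of quantities from blocks 1--4 are conditional on $\mathcal F_0$, and moments of $N_0$ are conditional on the choice of blocks. We say that a random matrix $U$ has \emph{noise level} $\nu$ if $\Var\langle M,U\rangle\le C\nu\|M\|_F^2$ for every fixed $M$.

\begin{lemma}\label{trimlem}
If $M_l-M_l^\circ$ has rank at most $2r$ for $l=1,\dots,j$, then
\[
\|\trim(M_1)\cdots\trim(M_j)-M_1^\circ\cdots M_j^\circ\|_*\le8rj\prod_{l}\|M_l^\circ\| .
\]
\end{lemma}

\begin{proof}
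Weyl's inequality gives $\|\trim(M_l)\|\le\|M_l^\circ\|$. So $\trim(M_l)-M_l^\circ$ has rank at most $4r$ and operator norm at most $2\|M_l^\circ\|$. Replace the matrices in the product one at a time.
\end{proof}

The nuclear norm bounds both the absolute trace and the $\ell_1$ norm of the diagonal, and we use the lemma in these two ways.

We also use two published bounds. Let $Z$ have $m$ columns and independent mean-zero entries, and let $M$ be a fixed matrix with $d$ rows. If the entries of $Z$ have bounded moments of some order above four, then
\begin{equation}\label{v1}
\E\|MZ\|\le C\|M\|(\sqrt d+\sqrt m)
\end{equation}
\citep[Theorem 1.1]{V11}. If they have bounded sub-Gaussian norms, the sub-Gaussian Chevet inequality \citep[Theorem 8.7.1]{V18} gives
\begin{equation}\label{v2}
\E\|MZ\|\le C(\|M\|_F+\sqrt m\|M\|).
\end{equation}
We apply these separately to each of the $L+1$ coordinates of the shocks.

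\begin{lemma}\label{basic}
Under Assumptions 1--3 the following hold.
\begin{enumerate}
\item[(a)] $\|Y_k^\circ\|+\|X_k^\circ\|=O_p(\sqrt n)$, $\|R_k\|_*=O_p(h)$, and $\|F_{kl}^\circ\|+\|E_{kl}^\circ\|=O_p(\sqrt h)$ for distinct $k,l\ge1$.
\item[(b)] $\|\Omega^{(k)}-\Omega\|_F+\|\Sigma^{(k)}-\Sigma\|_F+\|W-\Omega^{-1}\|_F=O_p(\sqrt h)$.
\item[(c)] For distinct $k,l\geq1$, the matrices $\widehat B_k$ and $\widehat G_k$ have noise level $1/m$, and $\widehat G_kW\widehat G_l'$ has noise level $h/m$. The matrix $\widehat G_2W\widehat G_1'\widehat G_3W$ has noise level $h^2/m$.
\item[(d)] If $U,U^*$ are independent, have $d$ entries each, and have noise levels $\nu,\nu^*$, then
\[
\langle U,U^*\rangle-\langle\E U,\E U^*\rangle
=O_p\big(\sqrt{\nu}\,\|\E U^*\|_F+\sqrt{\nu^*}\,\|\E U\|_F+\sqrt{d\nu\nu^*}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first claim is \eqref{v1} with $m\le n$, and the second follows by Lemma \ref{trimlem}. For the third, condition on $\mathcal F_0$ and block $k$, and apply \eqref{v1} to block $l$ with $d=m$. This gives $\|Y_k^{\circ\prime}Y_l^\circ\|=O_p(\sqrt{nm})$, and likewise for $X_k^{\circ\prime}WX_l^\circ$.

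(b) The first two matrices have $O(n)$ nonzero entries. Each is the error of a mean of $m$ bounded numbers sampled without replacement, so it has second moment at most $C/m$.

For $W$, let $Z_i$ and $P_i$ be individual $i$'s rows of $X_0^\circ$ and of $\trim(X_0)-X_0^\circ$. Let $\Omega_i$ and $\widehat\Omega_i$ be the $i$th diagonal blocks of $\Omega$ and $W^{-1}$. Put $e_i=\|Z_iZ_i'/m-\Omega_i\|_F+\|P_i\|_F/\sqrt m$. By bounded fourth moments, the first claim of (b), part (a) and Lemma \ref{trimlem}, $\sum_ie_i^2=O_p(h)$. Truncating eigenvalues is a Frobenius projection onto a bounded convex set that contains $\Omega_i$. Hence $\|\widehat\Omega_i-\Omega_i\|_F\le Ce_i$: if $e_i\le1$, expand $(Z_i+P_i)(Z_i+P_i)'/m$, and otherwise use boundedness. Inversion multiplies the error by at most $\kappa^2$.

(c) Let $w$ consist of independent mean-zero subvectors $w_i$ of fixed dimension with bounded fourth moments. The terms of $w'Mw$ that belong to different sets $\{i,j\}$ are uncorrelated, so $\Var(w'Mw)\le C\|M\|_F^2$. Independence over $t$ and the bounds on $\|\Pi\|$ and $\|S\|$ give the first claim. Applying that claim to each entry of $MN_k$ and $MN_k'$ shows that, for fixed conformable $M$,
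\begin{equation}\label{grow}
\E\|M\widehat G_k\|_F^2\le Ch\|M\|_F^2,\qquad \E\|M\widehat G_k'\|_F^2\le Ch\|M\|_F^2 .
\end{equation}
The centered double product is $N_kW\widehat G_l'+G_kWN_l'$. The centered triple product is
\[
N_2W\widehat G_1'\widehat G_3W+G_2WN_1'\widehat G_3W+G_2WG_1'N_3W .
\]
In each term, condition on the matrices to the right of $N$, apply the first claim, and then apply \eqref{grow} once for each random matrix that remains. For example, $\langle M,N_2W\widehat G_1'\widehat G_3W\rangle=\langle MW\widehat G_3'\widehat G_1W,N_2\rangle$ has second moment at most $Ch^2\|M\|_F^2/m$.

(d) Expand around the means. The inner product of the two centered matrices has second moment at most $C\nu^*\E\|U-\E U\|_F^2\le Cd\nu\nu^*$.
\end{proof}

\begin{lemma}\label{core}
Suppose Assumptions 1--3 hold and $K\ge10\kappa^9$. Let $V_1=V$, $V_0=V+\Pi\Omega\Pi'$, $\theta_b=\|\off(V_b)\|_F$ and $a=h^{(1+b)/2}$. Then
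\[
Q_b=\theta_b^2+O_p(a\theta_b+Ka^2),\qquad \max(Q_b,0)^{1/2}=\theta_b+O_p(\sqrt K a).
\]
For $b=0$ the same holds when $\Pi$ is replaced by an $\mathcal F_0$-measurable matrix of norm at most $2\kappa^4$.
\end{lemma}

\begin{proof}
For $k\in\{1,3\}$ let
\[
U_k=\widehat B_k-b\widehat G_kW\widehat G_{k+1}'=Y_k^\circ(Y_k^{\circ\prime}-bE^\circ_{k,k+1}Y_{k+1}^{\circ\prime})/m .
\]
Given $\mathcal F_0$, these two matrices are independent. They have noise level $\nu=h^b/m=a^2/n$ and means $\bar U_k=B_k-bG_kWG_{k+1}'$. We have $\|\bar U_k\|\le5\kappa^9\le K/2$, and $\|\bar U_k-V_b\|_F=O_p(\sqrt h)$ by Lemma \ref{basic}(b). Lemma \ref{basic}(d) with $d=n^2$ gives
\begin{equation}\label{ideal}
\langle\off(U_1),\off(U_3)\rangle=\theta_b^2+O_p(a\theta_b+a^2).
\end{equation}
The left side is $\langle U_1,U_3\rangle-u_1'u_3$, where $u_k$ is the diagonal of $U_k$. By cyclic invariance of the trace,
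\begin{equation}\label{gram}
\langle U_1,U_3\rangle=\big\langle F^\circ_{13},\,F^\circ_{13}-b\,(E^\circ_{12}F^\circ_{23}+F^\circ_{14}E^\circ_{43}-E^\circ_{12}F^\circ_{24}E^\circ_{43})\big\rangle .
\end{equation}
Each term is the trace of a product of at most $2+2b$ matrices of norm $O_p(\sqrt h)$. By Lemma \ref{trimlem}, \eqref{gram} differs from the inner product in \eqref{Q} by $O_p(a^2)$.

It remains to compare $\widehat u_1'\widehat u_3$ with $u_1'u_3$. Let $u_k^K$ be $u_k$ truncated to $[-K,K]$. By Lemma \ref{trimlem}, $\|\widehat u_k-u_k^K\|_1=O_p(h^{1+b/2})$. Since $|\E u_{ki}|\le K/2$,
\[
|u_{ki}-u_{ki}^K|\le\min\{|u_{ki}-\E u_{ki}|,\ (u_{ki}-\E u_{ki})^2/K\}.
\]
Also $\E|u_{ki}|\le C(1+\sqrt\nu)$, and $u_1$ and $u_3$ are independent. Therefore
\begin{equation}\label{diag}
\widehat u_1'\widehat u_3-u_1'u_3=O_p\big(Kh^{1+b/2}+n(1+\sqrt\nu)\min\{\sqrt\nu,\nu/K\}\big).
\end{equation}
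The second term in this bound is at most $2n\nu=2a^2$, so the first claim follows. The second claim follows from $|x-y|\le\min\{|x^2-y^2|/y,\,|x^2-y^2|^{1/2}\}$ for $x,y\geq0$. Use the first bound when $\theta_b\ge\sqrt Ka$ and the second otherwise. For the last claim, note that the argument conditions on $\mathcal F_0$ and uses $\Pi$ only through a bound on its norm.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{upper}}]
Apply Lemma \ref{core} with $b=1$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{sparseprop}}]
Under Assumption 1', each entry of $N_0$ is a mean of $m$ independent centered variables with bounded sub-exponential norms. Bernstein's inequality gives
\begin{equation}\label{bern}
\Pr(|(N_0)_{ij}|>x)\le2\exp\{-cm\min(x^2,x)\}.
\end{equation}

\emph{Part (i).} For large $C_1$, all entries of $N_0$ are at most $\lambda$ in absolute value with probability at least $1-1/n$. Work on this event, and put $D=G^\dagger-G_0$. Since $G_0$ is feasible and $\widetilde G_0=G_0+N_0+R_0$,
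\[
\tfrac12\|D\|_F^2\le\lambda(\|D\|_1+\|G_0\|_1-\|G_0+D\|_1)+\langle R_0,D\rangle .
\]
For real $d$ and $g$,
\[
\lambda(|d|+|g|-|g+d|)\le2\lambda\min(|d|,|g|)\le d^2/4+\min(4\lambda^2,2\lambda|g|).
\]
Also $\langle R_0,D\rangle\le2\kappa^3\|R_0\|_*=O_p(h)$. As $\Omega^{(0)}$ is block diagonal, the $(i,j)$ block of $G_0$ has norm at most $\kappa\|\Pi_{ij}\|$. Hence $\|D\|_F^2=O_p(J+h)$. This bound is trivial for bounded $n$, so it is uniform in $n$. By Lemma \ref{basic}(b), $\Delta=\Pi-\widetilde\Pi$ satisfies
\[
\|\Delta\|_F^2=O_p(J+h),\qquad\|\Delta\|\le2\kappa^4 .
\]

The residuals follow the reduced form with $\Delta$ in place of $\Pi$. By Lemma \ref{core},
\[
|\widetilde\theta-\theta|\le\|\Delta\Omega\Delta'\|_F+O_p(\sqrt h)\le2\kappa^5\|\Delta\|_F+O_p(\sqrt h).
\]
For the residuals, $\langle F_{13}^\circ,E_{13}^\circ\rangle=\langle\widehat G_1W^{1/2},\widehat G_3W^{1/2}\rangle$. Put $\mu=\|\Delta\Omega W^{1/2}\|_F$. Lemmas \ref{trimlem} and \ref{basic} give $\langle F_{13},E_{13}\rangle=\mu^2+O_p(\mu\sqrt h+h)$, so $\widetilde\mu=\mu+O_p(\sqrt h)$. Both claims now follow from $\kappa^{-3/2}\|\Delta\|_F\le\mu\le\kappa^{3/2}\|\Delta\|_F$.

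\emph{Part (ii).} Since $s\log2\le T^*\le\sqrt n$, we have $m/T^*\to\infty$ and $s/m\to0$. For large $n$,
\[
h\le n^{0.52},\qquad n^{0.92}\le\ell\le2s^4/n\le2s^2 .
\]

\emph{Step 1: screening loses little.} We show that
\begin{equation}\label{screen}
\|G_4-\mathcal S\circ G_4\|_F^2=o_p(n).
\end{equation}
By Lemma \ref{basic}(b) it suffices to prove this for $G_0$. Put $\zeta^2=(T^*/m)^{1/2}/s$. Then $s\zeta^2\to0$ and $m\zeta^2/\log(1+\sqrt n/s)\to\infty$. By \eqref{bern}, each entry of $N_0$ exceeds $\zeta$ in absolute value with probability $o(s^4/n^2)=o(\ell/n)$.

If an entry of $\widetilde G_0$ exceeds $2\zeta$ in absolute value, then $G_0$ is nonzero there, or $|N_0|$ or $|R_0|$ exceeds $\zeta$ there. The number of such entries is at most
\[
Lns+o_p(n\ell)+\|R_0\|_F^2/\zeta^2=o_p(n\ell),
\]
because $h^2/\zeta^2=o(nh)$. So only $o_p(n)$ rows contain more than $\ell$ of them. Every row and column of $G_0$ has norm at most $\kappa^3$, and these rows contribute $o_p(n)$ to \eqref{screen}.

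In the other rows, an omitted entry has $|\widetilde G_0|\le2\zeta$ and so falls in one of three cases.
\begin{itemize}
\item $|G_0|\le4\zeta$ there. These entries contribute at most $16Lns\zeta^2=o(n)$.
\item $|N_0|>\zeta$ there. Their expected contribution is $o(1)\|G_0\|_F^2=o(n)$.
\item $|R_0|>\zeta$ there. Since $R_0$ has rank at most $8r$, its singular value decomposition gives $|(R_0)_{ij}|\le\|R_0\|a_ib_j$ with $\sum a_i^2\le8r$ and $\sum b_j^2\le8r$. Then $a_i^2$ or $b_j^2$ exceeds $\zeta/\|R_0\|$. These entries are thus covered by $16r\|R_0\|/\zeta=O_p(n/(m\zeta))=o_p(n)$ rows and columns, and they contribute $o_p(n)$.
\end{itemize}

\emph{Step 2: $H$ can stand in for $G_4$.} Let $M=G_2WG_1'G_3W$. It is $\mathcal F_0$-measurable, with $\|M\|\le C$ and $\|M\|_F\le C\sqrt n$. We have
\[
\langle H-G_4,M\rangle=\langle\mathcal S\circ G_4-G_4,M\rangle+\langle N_4,\mathcal S\circ M\rangle+\langle R_4,\mathcal S\circ M\rangle+\langle H-H_0,M\rangle .
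\]
The first term is $o_p(n)$ by \eqref{screen}, and the second is $O_p(\sqrt h)$. For unit vectors $u,v$,
\[
|u'(\mathcal S\circ M)v|^2\le\sum_{i,j}\mathcal S_{ij}u_i^2\sum_{i,j}M_{ij}^2v_j^2\le\ell\|M\|^2 .
\]
So the third term is $O_p(h\sqrt\ell)=O_p(ns/m)$. Since $\mathcal S$ has $n\ell$ ones and $h\le\ell$,
\[
\|H\|_F^2\le\|H_0\|_F^2=O_p(n+n\ell/m+h^2)=O_p(n+n\ell/m).
\]
The fourth term is at most $C\|H-H_0\|_*\le C\|H_0\|_F^2/s=O_p(n/s+ns/m)$ in absolute value. Thus $\langle H-G_4,M\rangle=o_p(n)$. We also obtain
\begin{equation}\label{Hsmall}
h\|H\|_F/\sqrt m=n\,O_p\big(\sqrt n/m^{3/2}+s^2/m^2\big)=o_p(n).
\end{equation}

\emph{Step 3: the modified term.} Condition on $\mathcal F_0$ and block 4, so that $H$ is fixed. Let $\Psi=Y_2^{\circ\prime}HWX_3^\circ/m$. Applying \eqref{v2} to block 3 and then \eqref{v1} to block 2 gives $\|\Psi\|=O_p(\|H\|_F/\sqrt m+s)$. By Lemma \ref{trimlem} and \eqref{Hsmall},
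\begin{align*}
\langle F_{13},E_{12}\trim(Y_2'HWX_3/m)\rangle
&=\langle F_{13}^\circ,E_{12}^\circ\Psi\rangle+o_p(n)\\
&=\langle H,\widehat G_2W\widehat G_1'\widehat G_3W\rangle+o_p(n).
\end{align*}
By Lemma \ref{basic}(c) and \eqref{Hsmall}, this is $\langle H,M\rangle+o_p(n)$. By Step 2, it equals $\langle G_1WG_2',G_3WG_4'\rangle+o_p(n)$.

\emph{Step 4: the other terms.} By Lemma \ref{trimlem}, the other three inner products in \eqref{Q} are within $O_p(h^{3/2})$ of $\langle\widehat B_1,\widehat B_3\rangle$, $\langle\widehat G_1W\widehat G_2',\widehat B_3\rangle$ and $\langle\widehat B_1,\widehat G_3W\widehat G_4'\rangle$. By Lemma \ref{basic}(c) and (d), these are within $O_p(h^{3/2})=o_p(n)$ of their means.

With $\nu=h/m\le n^{0.04}$ and $K$ of order $n^{0.1}$, the bound \eqref{diag} is $O_p(n^{0.96})$. Lemma \ref{basic}(d) with $d=n$ shows that $u_1'u_3$ is within $o_p(n)$ of its mean. The modified statistic therefore equals $\langle\off(\bar U_1),\off(\bar U_3)\rangle+o_p(n)=\theta^2+o_p(n)$.
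\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{lower}}]
First let $s\le\sqrt n$. We prove the first bound with 24 in place of 48. All covariates are independent standard normal, and only the first covariate of each individual has nonzero coefficients. Errors are Gaussian and independent of the covariates, and $c_t=0$, $d_t=0$.

Let $p=s\lfloor n/(2s)\rfloor\in[n/4,n/2]$. Call the first $p$ individuals \emph{senders} and the others \emph{receivers}. Let $X$ be the $p\times T$ matrix of the senders' first covariates. Split the senders into $s$ equal groups. Let $\pi$ be the law of the unit vector $v\in\mathbb R^p$ that has, independently in each group, one entry $\pm s^{-1/2}$ with uniform position and sign. Then $\E vv'=I/p$.

\emph{Step 1: a prior with bounded norm.} For independent $v_1,v_2,\ldots\sim\pi$, let $\omega_k=\Pr(\|\sum_{l\le k}v_lv_l'\|\le8)$. We claim that $\omega_k\ge2^{-k}$ for $k\le p$.

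For symmetric $M\prec uI$, write $\Phi_u(M)=\tr(uI-M)^{-1}$, and let $\bar u=u+4/p$. Lemma 3.3 of \citet{BSS} states that $M+vv'\prec\bar uI$ and $\Phi_{\bar u}(M+vv')\le\Phi_u(M)$ whenever
\[
\frac{v'(\bar uI-M)^{-2}v}{\Phi_u(M)-\Phi_{\bar u}(M)}+v'(\bar uI-M)^{-1}v\le1 .
\]
Like \citet{SV}, we apply it to random vectors. The denominator is at least $(4/p)\tr(\bar uI-M)^{-2}$. So if $\Phi_u(M)\le p/4$, the left side has mean at most $1/2$, and the condition holds with probability at least $1/2$. Start from $M=0$ and $u=4$, and iterate $k$ times. The final barrier is $4+4k/p\le8$, which proves the claim.

Let $q_0=2\lfloor n/16\rfloor$. The product of $\omega_k/\omega_{k-1}$ over $q_0/2<k\le q_0$ is at least $4^{-q_0/2}$. Hence some $q$ in this range has $\omega_{q-1}/\omega_q\le4$, and $n/16\le q\le n/8$. Draw $(v_1,\dots,v_q)$ from $\pi^{\otimes q}$ conditioned on $\|\sum_lv_lv_l'\|\le8$.

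\emph{Step 2: the models.} Put $\delta=2\rho/(1+\rho)^2\le1/4$. Independently of the $v_l$, choose $q$ disjoint ordered pairs of receivers uniformly at random, and toss a fair coin for each. Call an individual \emph{blank} if his or her outcome vector in $\mathbb R^T$ is independent $N(0,I_T)$ noise. Everyone outside the pairs is blank. A pair with vector $v$ has outcome vectors $(y,\tilde y)$ of one of two types.
\begin{itemize}
\item \emph{Type 0.} On heads, $y\mid X\sim N(\sqrt\delta X'v,(1-\delta)I_T)$ and the second member is blank. On tails, the first member is blank and $\tilde y\mid X\sim N(-\sqrt\delta X'v,(1-\delta)I_T)$.
\item \emph{Type 1.} On heads, $y=\sqrt\delta X'v+e$ and $\tilde y=-\sqrt\delta X'v+\tilde e$, where the $(e_t,\tilde e_t)$ are i.i.d.\ centered normal with variances $1-\delta$ and covariance $\delta$. On tails, both members are blank.
\end{itemize}
Type 0 involves no endogenous effect. Type 1 on heads is the reduced form of $\alpha_{ij}=\alpha_{ji}=\rho$ with independent errors of variance $(1-\rho)^2$. Indeed, the implied error covariance has eigenvalue $1$ on $(1,1)'$ and eigenvalue $(1-\rho)^2/(1+\rho)^2=1-2\delta$ on $(1,-1)'$.

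In every realization, each row of $\Pi$ has at most $s$ nonzero entries, and $\|\Pi\|^2\le16\delta\le4$. So $\Gamma=(I-A)\Pi$ has norm at most $9/4$, and the model belongs to $\mathcal P_s$.

Let $P_k$ be the mixture law of the data when the first $k$ pairs are of type 1 and the rest are of type 0. Then $P_0$ is a mixture of null models. Under $P_q$, Hoeffding's inequality gives at least $q/4$ heads with probability at least $1-e^{-n/128}$, and then $\|A\|_F^2\ge\rho^2n/32$. It therefore suffices to show that the total variation distance satisfies
\begin{equation}\label{tv}
\mathrm{TV}(P_0,P_q)\le24\rho T/T^* .
\end{equation}

\emph{Step 3: changing one pair.} To compare $P_{k-1}$ and $P_k$, reveal all covariates, the senders' outcomes, and the vectors, positions, coins and outcomes of all pairs other than $k$. These have the same law in both cases. Given them, $v_k$ has law $\pi(\cdot\mid\mathcal V)$, where
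\[
\mathcal V=\Big\{v:\Big\|vv'+\sum_{l\ne k}v_lv_l'\Big\|\le8\Big\}.
\]
Pair $k$ occupies a uniform ordered pair of positions among the remaining $N=n-p-2(q-1)\ge n/4+2$ receivers. The rest of these receivers are blank.

Let $\phi=N(0,I_T)$, and let $\|\cdot\|_2$ be the norm of $L^2(\phi\otimes\phi)$. Let $f_v(y,\tilde y)$ be the density, relative to $\phi\otimes\phi$ and given $X$, of a type 1 pair on heads. Let $f$ be its average over $v\sim\pi(\cdot\mid\mathcal V)$, with marginals $f_1$ and $f_2$. Pair $k$ has density $(f+1)/2$ under type 1 and $(f_1(y)+f_2(\tilde y))/2$ under type 0. The difference is
\[
g(y,\tilde y)=\tfrac12\{f(y,\tilde y)-f_1(y)-f_2(\tilde y)+1\}.
\]
It integrates to zero in each argument. Moreover, $2g$ is an orthogonal projection of $f-1$, so $\|g\|_2\le\|f-1\|_2/2$.

The two densities of the $N$ remaining outcome vectors, relative to $\phi^{\otimes N}$, differ by
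\[
\frac1{N(N-1)}\sum_{i\ne j}g(y_i,y_j).
\]
Terms from different unordered pairs $\{i,j\}$ are orthogonal. Hence this function has squared $L^2$ norm at most $2\|g\|_2^2/\{N(N-1)\}$. Total variation is at most half the $L^2$ norm, so
\begin{equation}\label{onestep}
\mathrm{TV}(P_{k-1},P_k)\le\frac{\sqrt2}{n}\,\E\|f-1\|_2 ,
\end{equation}
where the expectation is over $X$ and the $v_l$ with $l\ne k$.

\emph{Step 4: the second moment.} For a type 1 pair on heads, $(y+\tilde y)/\sqrt2$ is standard normal and independent of $(X,y-\tilde y)$. In each period, the senders' covariates and $(y_t-\tilde y_t)/\sqrt2$ are jointly $N(0,I+\Lambda_v)$, where
\[
\Lambda_v=\sqrt{2\delta}\begin{pmatrix}0&v\\v'&0\end{pmatrix},\qquad\|\Lambda_v\|<1 .
\]
A Gaussian integral gives
\[
\E_X\int f_vf_{\tilde v}\,d(\phi\otimes\phi)=\det(I-\Lambda_v\Lambda_{\tilde v})^{-T/2}=(1-2\delta v'\tilde v)^{-T}.
\]
For $|u|\le1/2$, the inequality $(1-u^2)^{-1}\le\cosh(2u)$ yields
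\[
\tfrac12\{(1-u)^{-T}+(1+u)^{-T}\}\le(1-u^2)^{-T}\cosh(Tu)\le\cosh(3Tu).
\]
The law $\pi(\cdot\mid\mathcal V)$ is invariant under $v\mapsto-v$, and $\cosh-1$ is nonnegative. Therefore
\[
\E_X\|f-1\|_2^2\le\chi/\pi(\mathcal V)^2,\qquad
\chi=\E_{\pi\otimes\pi}\cosh(6\delta Tv'\tilde v)-1 .
\]
The vectors $(v_l)_{l\ne k}$ have density $\pi(\mathcal V)/\omega_q$ relative to $\pi^{\otimes(q-1)}$. This density vanishes unless $\|\sum_{l\neq k}v_lv_l'\|\le 8$. So $\E\,\pi(\mathcal V)^{-1}\le\omega_{q-1}/\omega_q\le4$, and $\E\|f-1\|_2\le4\sqrt\chi$. Summing \eqref{onestep} over $k\le q\le n/8$ gives $\mathrm{TV}(P_0,P_q)\le\sqrt{\chi/2}$.

Let $\eta=12\rho T/T^*$. We may assume $\eta\le1$, since \eqref{tv} is trivial otherwise. Put $x=6\delta T/s\le\eta\log(1+\sqrt n/s)$. By concavity, $e^x-1\le\eta\sqrt n/s$, and so $\cosh x-1\le(e^x-1)^2/2\le\eta^2n/(2s^2)$. In each group, $v$ and $\tilde v$ choose the same position with probability $s/p$. Thus
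\[
1+\chi=\Big\{1+\frac sp(\cosh x-1)\Big\}^s\le\exp\Big(\frac{\eta^2n}{2p}\Big)\le e^{2\eta^2}\le1+8\eta^2 .
\]
This gives $\mathrm{TV}(P_0,P_q)\le2\eta$, which is \eqref{tv}.

\emph{Step 5: the remaining cases.} If $s>\sqrt n$, apply the bound with $s_0=\lfloor\sqrt n\rfloor$. We have $\mathcal P_{s_0}\subset\mathcal P_s$ and $T^*(n,s_0)\ge\sqrt n/2\ge T^*(n,s)/2$, which gives the constant 48.

For the last claim, take $\Gamma=0$ and a single pair linked as in Step 2 with $\rho=1/8$, so that $\|A\|_F>1/6$. Its outcome covariance is $(1-2\delta)I_2+\delta\iota\iota'$, where $\iota=(1,1)'$. The same law arises with $A=0$ if the two members have error variance $1-2\delta$ and share an i.i.d.\ $N(0,\delta)$ shock $c_{it}$. That law is a mixture of null models satisfying Assumption 2, so the two error probabilities of any test sum to at least one.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
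(i) By Proposition \ref{upper}, there is $C_\tau'$ with $\Pr\{|\widehat\theta-\theta|>C_\tau'(1+n/T)\}\le\tau/2$ on $\mathcal P$. Reject when $\widehat\theta>C_\tau'(1+n/T)$. By Proposition \ref{ident}, the upper bound holds with $C_\tau=48\kappa^2C_\tau'$.

For the lower bound, note that $T^*(n,s)\ge\sqrt n\log2$ for $s\ge\sqrt n$. Apply Proposition \ref{lower} with $s=n$ and $\rho=\min\{1/8,\tau\sqrt n/(200T)\}$. For large $n$, the risk is at least $1-\tau$ at the separation $\rho\sqrt n/6$, and it equals one at the separation $1/6$. The larger of these two separations is at least $c_\tau\min\{1+n/T,\sqrt n\}$.

(ii) Suppose $T/T^*\le C_0$ along a subsequence. Proposition \ref{lower} with $\rho=\min\{1/8,1/(96C_0)\}$ shows that $\mathcal R(\rho\sqrt n/6;\mathcal P_s)\ge1/2-o(1)$ along it.

Suppose instead that $T/T^*\to\infty$. Since $T^*\le\sqrt n$, also $m/T^*\to\infty$. For each $n$, choose an estimator according to $s$.
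\begin{itemize}
\item If $s<n^{0.48}$, use $\widetilde\theta$. Here $T^*\ge0.02\,s\log n$, so $m\ge\log n$ eventually, $J\le ns\lambda^2=o(n)$ and $h=o(n)$.
\item If $n^{0.48}\le s\le\sqrt n$, use $\check\theta$.
\item If $s>\sqrt n$, use $\widehat\theta$. Here $T^*\ge\sqrt n\log2$, so $h=o(\sqrt n)$.
\end{itemize}
By Propositions \ref{upper} and \ref{sparseprop}, the chosen estimator equals $\theta+o_p(\sqrt n)$ uniformly on $\mathcal P_s$. Reject when it exceeds $\varepsilon\sqrt n/(32\kappa^2)$. By Proposition \ref{ident}, both error probabilities tend to zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Bai and Hsing(2005)]{BH} Bai, Z. and Hsing, T. (2005). The broken sample problem. \emph{Probability Theory and Related Fields} 131, 528--552.

\bibitem[Balle et al.(2019)]{BBGN} Balle, B., Bell, J., Gasc\'on, A. and Nissim, K. (2019). The privacy blanket of the shuffle model. \emph{Advances in Cryptology, CRYPTO 2019}.

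\bibitem[Batson et al.(2012)]{BSS} Batson, J., Spielman, D. A. and Srivastava, N. (2012). Twice-Ramanujan sparsifiers. \emph{SIAM Journal on Computing} 41, 1704--1721.

\bibitem[Bhattacharjee and Jensen-Butler(2013)]{BJB} Bhattacharjee, A. and Jensen-Butler, C. (2013). Estimation of the spatial weights matrix under structural constraints. \emph{Regional Science and Urban Economics} 43, 617--634.

\bibitem[Blume et al.(2015)]{Blume} Blume, L. E., Brock, W. A., Durlauf, S. N. and Jayaraman, R. (2015). Linear social interactions models. \emph{Journal of Political Economy} 123, 444--496.

\bibitem[Boot and Juodis(2026)]{BJ} Boot, T. and Juodis, A. (2026). Testing for peer effects in short panels without identifying the network structure. arXiv:2610.31106.

\bibitem[Bramoull\'e et al.(2009)]{BDF} Bramoull\'e, Y., Djebbari, H. and Fortin, B. (2009). Identification of peer effects through social networks. \emph{Journal of Econometrics} 150, 41--55.

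\bibitem[Cai et al.(2026)]{CLG} Cai, L., Li, W. and Guo, X. (2026). Testing for peer effects in heteroskedastic fixed-effects panels. arXiv:2610.20045.

\bibitem[Carpentier et al.(2019)]{CCCTW} Carpentier, A., Collier, O., Comminges, L., Tsybakov, A. B. and Wang, Y. (2019). Minimax rate of testing in sparse linear regression. \emph{Automation and Remote Control} 80, 1817--1834.

\bibitem[Chen et al.(2010)]{CZZ} Chen, S. X., Zhang, L.-X. and Zhong, P.-S. (2010). Tests for high-dimensional covariance matrices. \emph{Journal of the American Statistical Association} 105, 810--819.

\bibitem[de Paula et al.(2025)]{DRS} de Paula, \'A., Rasul, I. and Souza, P. C. L. (2025). Identifying network ties from panel data: Theory and an application to tax competition. \emph{Review of Economic Studies} 92, 2691--2729.

\bibitem[Dicker(2014)]{Dicker} Dicker, L. H. (2014). Variance estimation in high-dimensional linear models. \emph{Biometrika} 101, 269--284.

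\bibitem[Glaeser et al.(1996)]{GSS} Glaeser, E. L., Sacerdote, B. and Scheinkman, J. A. (1996). Crime and social interactions. \emph{Quarterly Journal of Economics} 111, 507--548.

\bibitem[Graham(2008)]{Graham} Graham, B. S. (2008). Identifying social interactions through conditional variance restrictions. \emph{Econometrica} 76, 643--660.

\bibitem[Ingster et al.(2010)]{ITV} Ingster, Y. I., Tsybakov, A. B. and Verzelen, N. (2010). Detection boundary in sparse regression. \emph{Electronic Journal of Statistics} 4, 1476--1526.

\bibitem[Jung and Liu(2025)]{JL} Jung, H. and Liu, X. (2025). Testing for peer effects without specifying the network structure. arXiv:2306.09806, version of October 2025.

\bibitem[Kong and Valiant(2017)]{KV} Kong, W. and Valiant, G. (2017). Spectrum estimation from samples. \emph{Annals of Statistics} 45, 2218--2247.

\bibitem[Lewbel et al.(2023)]{LQT} Lewbel, A., Qu, X. and Tang, X. (2023). Social networks with unobserved links. \emph{Journal of Political Economy} 131, 898--946.

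\bibitem[Manski(1993)]{Manski} Manski, C. F. (1993). Identification of endogenous social effects: The reflection problem. \emph{Review of Economic Studies} 60, 531--542.

\bibitem[Rose(2017)]{Rose} Rose, C. D. (2017). Identification of peer effects through social networks using variance restrictions. \emph{Econometrics Journal} 20, S47--S60.

\bibitem[Srivastava and Vershynin(2013)]{SV} Srivastava, N. and Vershynin, R. (2013). Covariance estimation for distributions with $2+\varepsilon$ moments. \emph{Annals of Probability} 41, 3081--3111.

\bibitem[Tan et al.(2022)]{TRB} Tan, K., Romon, G. and Bellec, P. C. (2022). Noise covariance estimation in multi-task high-dimensional linear models. arXiv:2206.07256.

\bibitem[Vershynin(2011)]{V11} Vershynin, R. (2011). Spectral norm of products of random and deterministic matrices. \emph{Probability Theory and Related Fields} 150, 471--509.

\bibitem[Vershynin(2018)]{V18} Vershynin, R. (2018). \emph{High-Dimensional Probability}, first edition. Cambridge University Press.

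\bibitem[Zeng(2026)]{Zeng} Zeng, Y. (2026). Estimation and inference for peer effects under conditional random assignment. arXiv:2608.16468.

\end{thebibliography}

\end{document}
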